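# A short proof of the integrality of hypergeometric mirror maps and their roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krattenthaler and Rivoal proved Zudilin's conjecture that certain hypergeometric mirror maps have integer Taylor coefficients, and showed that high roots of some of these maps are still integral. We give a short, elementary and self-contained proof of their theorems. It uses neither Dwork's formal congruences theorem nor any generalisation of it. Instead, one induction on an antisymmetric sum gives a necessary and sufficient condition for integrality that can be checked term by term.

## 1. Introduction

Write $H_n=\sum_{t=1}^n 1/t$, $H(\alpha,n)=\sum_{t=0}^{n-1}1/(\alpha+t)$ and $(\alpha)_n=\alpha(\alpha+1)\cdots(\alpha+n-1)$. The letter $p$ denotes a prime, and $v_p$ is the $p$-adic valuation. For sequences $B,h$ with $B(0)=1$ and $h(0)=0$, put
$$
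F(z)=\sum_{n\ge0}B(n)z^n,\qquad G(z)=\sum_{n\ge0}B(n)h(n)z^n,\qquad Q[B,h]=\exp(G/F).
$$
Then $Q[B,h_1+h_2]=Q[B,h_1]\,Q[B,h_2]$ and $Q[B,h]^{1/V}=Q[B,h/V]$.

### 1.1. The theorems

Fix positive integers $N_1,\dots,N_k$, and let $M$ be their maximum. Let $A$ be the multiset of fractions $r/N_\nu$ with $1\le\nu\le k$, $1\le r\le N_\nu$ and $\gcd(r,N_\nu)=1$. Put
$$
C_N=N^{\varphi(N)}\prod_{p\mid N}p^{\varphi(N)/(p-1)},\qquad C=C_{N_1}\cdots C_{N_k},
$$
$$
\mathbf B(n)=C^n\prod_{\alpha\in A}\frac{(\alpha)_n}{n!},\qquad
\mathbf H(n)=\sum_{\alpha\in A}\bigl(H(\alpha,n)-H_n\bigr).
$$
The main theorem of Krattenthaler and Rivoal is the following. Its last assertion is Zudilin's conjecture [Z].

**Theorem A** ([KR, Theorem 5]). *For $1\le L\le M$ we have $Q[\mathbf B,H_{Ln}]\in\mathbb Z[[z]]$. Consequently the mirror map $z\,Q[\mathbf B,\mathbf H]$ lies in $z\mathbb Z[[z]]$.*

Their other four theorems are all contained in the next statement.

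**Theorem B.** *Let $1\le L\le M$ and $c\in\{0,1\}$, and put*
$$
B(n)=\prod_{\nu=1}^k\frac{(N_\nu n)!}{n!^{N_\nu}},\qquad h(n)=H_{Ln}-cH_n .
$$
*Let $\xi_p=1$ if $v_p(H_{p-1})\ge3$ or $p\mid L^2-c$, and $\xi_p=0$ otherwise. Let*
$$
D=\prod_{p\le L}p^{\min\{2+\xi_p,\ v_p(H_L-c)\}} .
$$
*Then $Q[B,h]^{1/(D\,N_1!\cdots N_k!)}\in\mathbb Z[[z]]$.*

For $c=0$, the denominator of $D$ is that of $H_L$, so Theorem B implies [KR, Theorems 1 and 2]. For $L=N_1=\dots=N_k$, the cases $c=0$ and $c=1$ give [KR, Theorems 3 and 4].

### 1.2. Previous work

Dwork [Dw2] proved the $p$-integrality of the mirror map for $p\nmid N_1\cdots N_k$. Lian and Yau [LY1, LY2] treated the case where $k=1$ and $N_1$ is prime. Zudilin [Z] treated the case where all the $N_\nu$ have the same prime divisors. The general case is due to Krattenthaler and Rivoal [KR].

Delaygue then found an integrality criterion for general factorial ratios [De1, De3] and studied roots [De2]. Delaygue, Rivoal and Roques [DRR] treated general rational parameters. These results cover more series than ours, and we do not reprove them. Like [KR], they rest on Dwork's formal congruences theorem [Dw2, Theorem 1.1] or on generalisations of it.

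There are also approaches through $p$-adic cohomology and Frobenius structures [V, BV, VM], which give $p$-integrality under hypotheses on $p$. For Greene–Plesser mirrors, integrality has been deduced from homological mirror symmetry [GHHPS].

### 1.3. What is new

Fix $p$, and write $n'=\lfloor n/p\rfloor$. Call a function $\phi$ on a set of integers **Lipschitz** if it takes values in $\mathbb Z_p$ and
$$
\phi(x)-\phi(y)\in(x-y)\mathbb Z_p\quad\text{for all }x,y.
$$
Products of Lipschitz functions are Lipschitz. The new ingredient is the following criterion.

**Theorem C.** *Let $B:\mathbb Z_{\ge0}\to\mathbb Q_p^\times$ and $h:\mathbb Z_{\ge0}\to\mathbb Q_p$ satisfy $B(0)=1$ and $h(0)=0$. Suppose that $\rho(n)=B(n)/B(n')$ is Lipschitz. Then $Q[B,h]\in\mathbb Z_p[[z]]$ if and only if*
$$
e(n):=B(n)\Bigl(h(n)-\frac{h(n')}{p}\Bigr)\in\mathbb Z_p\qquad\text{for all }n\ge0 .
$$

The proof in [KR] has to estimate a convolution sum. It rearranges the sum into blocks of length $p^s$ by a combinatorial lemma of Dwork, bounds each block by the formal congruences theorem, and then estimates harmonic numbers at every scale $p^s$. All three steps are replaced here by Lemma 2, a short induction in which no blocks or scales occur.

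Sections 2 and 3 contain the entire proof of Theorem A. Because the criterion is linear in $h$, the same method gives the roots (Section 4). Because it is also necessary, it gives their sharpness (Section 5).

Theorem B goes slightly beyond the statements in [KR]. It allows arbitrary $L$ and $N_\nu$ in their sharpest bounds, a possibility they mention without proof. It also removes their exceptional case $N=7$.

We use only textbook facts, chiefly Möbius inversion and Legendre's formula for $v_p(n!)$. For the roots we also use Wolstenholme's theorem: $v_p(H_{p-1})\ge2$ for $p\ge5$.

**Credit.** The hypothesis on $\rho$ is known as the Dwork congruences [Dw1, SvS]. Antisymmetry and induction on digits already play a role in Dwork's arguments. Algebras of Lipschitz functions appear in [DRR], as functions of the hypergeometric parameters. The factorial form (5) is Zudilin's, and the step function (6) is Landau's. Lemmas 3 and 4 are streamlined forms of facts in [Z, KR], and (4), (7) and, for $p\ge5$, (9) occur in [KR]. All of these facts are proved below.

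## 2. Proof of the criterion

We start with a classical lemma.

**Lemma 1** (Dieudonné–Dwork). *Let $f\in z\mathbb Q_p[[z]]$. Then $\exp f\in\mathbb Z_p[[z]]$ if and only if $f(z)-f(z^p)/p\in\mathbb Z_p[[z]]$.*

*Proof.* Write $\exp f=\prod_{n\ge1}(1-z^n)^{-b_n}$ with $b_n\in\mathbb Q_p$. Then
$$
f(z)-\frac{f(z^p)}p=\sum_{n\ge1}b_n\sum_{p\nmid t}\frac{z^{nt}}t .
$$
The $n$-th factor $1+b_nz^n+\cdots$ and the $n$-th summand $b_nz^n+\cdots$ both lie in $\mathbb Z_p[[z]]$ when $b_n\in\mathbb Z_p$. Considering the first $b_n\notin\mathbb Z_p$, if there is one, shows that each condition holds exactly when all $b_n\in\mathbb Z_p$. ∎

Now assume the hypotheses of Theorem C. By induction, $B(n)=\rho(n)B(n')\in\mathbb Z_p$. Let $I_n\subset\mathbb Q_p$ be the $\mathbb Z_p$-module generated by $e(0),\dots,e(n)$. For $i,j\ge0$ define
$$
w(i,j)=B(i)B(j)\bigl(h(i)-h(j)\bigr)=-w(j,i).
$$
Substituting $B(n)h(n)=e(n)+B(n)h(n')/p$ for $n=i$ and $n=j$ gives
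$$
w(i,j)=B(j)e(i)-B(i)e(j)+\frac1p\,\rho(i)\rho(j)\,w(i',j'). \tag{1}
$$

So deleting the last base-$p$ digits of $i$ and $j$ costs a factor $p$. The next lemma recovers this factor: a Lipschitz weight is constant modulo $p$ on each residue class, and a constant weight contributes nothing, by antisymmetry.

**Lemma 2.** *Let $a,K\ge0$ be integers, and let $\psi$ be Lipschitz on $\{a,a+p,\dots,a+pK\}$. Then*
$$
S:=\frac1p\sum_{i+j=K}\psi(a+pi)\,w(i,j)\in I_K .
$$

*Proof.* We use induction on $K$, for all $a$ and $\psi$ at once. If $K=0$ then $S=0$. Let $K\ge1$.

The function $\phi(i)=\bigl(\psi(a+pi)-\psi(a)\bigr)/p$ is Lipschitz on $\{0,\dots,K\}$. Hence so is $\chi(i)=\phi(i)\rho(i)\rho(K-i)$. By antisymmetry, $\sum_{i+j=K}w(i,j)=0$. This and (1) give
$$
S=\sum_{i+j=K}\phi(i)\,w(i,j)\equiv\frac1p\sum_{i+j=K}\chi(i)\,w(i',j')\pmod{I_K}.
$$
Group the terms on the right by the last digit $b$ of $i$, where $0\le b\le\min\{p-1,K\}$. In such a group $i=b+pi'$, and $(i',j')$ runs once through the pairs of nonnegative integers with sum $K_b=\lfloor(K-b)/p\rfloor$. The group therefore contributes
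$$
\frac1p\sum_{i'+j'=K_b}\chi(b+pi')\,w(i',j').
$$
Since $K_b<K$, this lies in $I_{K_b}\subset I_K$ by the induction hypothesis. ∎

*Proof of Theorem C.* The series $F(z)F(z^p)$ is a unit of $\mathbb Z_p[[z]]$. By Lemma 1, $Q[B,h]$ lies in $\mathbb Z_p[[z]]$ if and only if
$$
\sum_{n\ge1}E_nz^n:=F(z^p)G(z)-\frac1pF(z)G(z^p)
$$
does. For $n=a+pK\ge1$ with $0\le a<p$, we have
$$
\begin{aligned}
E_n&=\sum_{i+j=K}B(a+pi)B(j)\Bigl(h(a+pi)-\frac{h(j)}p\Bigr)\\
&=\sum_{i+j=K}B(j)\,e(a+pi)+\frac1p\sum_{i+j=K}\rho(a+pi)\,w(i,j).
\end{aligned}
$$
Since $B(0)=1$ and $K<n$, Lemma 2 gives $E_n\equiv e(n)\pmod{I_{n-1}}$. As $I_0=0$, it follows by induction that $E_1,\dots,E_n$ generate $I_n$. So all $E_n$ lie in $\mathbb Z_p$ if and only if all $e(n)$ do. ∎

## 3. Proof of Theorem A

We first write $\mathbf B$ in terms of factorials. For $1\le d\le M$ let $\gamma_d=\sum_{\nu:\,d\mid N_\nu}\mu(N_\nu/d)$, with $|A|$ subtracted when $d=1$. By Möbius inversion, every function $f$ on $(0,1]$ satisfies
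$$
\sum_{\alpha\in A}\bigl(f(\alpha)-f(1)\bigr)=\sum_{d=1}^M\gamma_d\sum_{r=1}^d f(r/d). \tag{2}
$$
Taking $f(\alpha)$ to be $1$, $H(\alpha,n)$ and $\log(\alpha)_n$ in turn gives
$$
\sum_d d\gamma_d=0, \tag{3}
$$
$$
\mathbf H(n)=\sum_d d\gamma_dH_{dn}, \tag{4}
$$
$$
\mathbf B(n)=\prod_d(dn)!^{\gamma_d}. \tag{5}
$$
For (5) we used $\prod_{r=1}^d(r/d)_n=(dn)!/d^{dn}$ and $\prod_{d\mid N}d^{\,d\mu(N/d)}=C_N$. To check the last identity, let $s=v_p(N)\ge1$. The exponent of $p$ in the product is
$$
\varphi(N/p^s)\bigl(sp^s-(s-1)p^{s-1}\bigr)=\varphi(N)\Bigl(s+\frac1{p-1}\Bigr)=v_p(C_N).
$$

Next take $f$ in (2) to be the indicator function of $\alpha\le\{x\}$, where $\{x\}$ is the fractional part of $x$. Together with (3), this gives
$$
\Delta(x):=\sum_d\gamma_d\lfloor dx\rfloor=\#\bigl\{\alpha\in A:\alpha\le\{x\}\bigr\}. \tag{6}
$$
Thus $\Delta\ge0$. Since $1/M\in A$, we have $\Delta(x)\ge1$ whenever $\{x\}\ge1/M$. By Legendre's formula, $v_p(\mathbf B(n))=\sum_{\ell\ge1}\Delta(n/p^\ell)$.

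It remains to check the two conditions in Theorem C, for an arbitrary prime $p$.

**Lemma 3.** *The function $\rho(n)=\mathbf B(n)/\mathbf B(n')$ is Lipschitz.*

*Proof.* We have $\mathbf B(n)/\mathbf B(n-1)=P(n)/n^{|A|}$, where $P(x)=C\prod_{\alpha\in A}(x-1+\alpha)$. The polynomial $P$ has integer coefficients because $N^{\varphi(N)}$ divides $C_N$.

Let $\Pi(x)$ be the product of the positive integers up to $x$ that are prime to $p$, so that $(px)!=p^x\,x!\,\Pi(px)$. For $n=a+pj$ with $0\le a<p$, equations (3) and (5) give
$$
\rho(n)=\frac{\mathbf B(n)}{\mathbf B(pj)}\cdot\frac{\mathbf B(pj)}{\mathbf B(j)}
=\prod_{t=1}^a\frac{P(pj+t)}{(pj+t)^{|A|}}\cdot\prod_d\Pi(dpj)^{\gamma_d}.
$$
All denominators are prime to $p$, so $\rho(n)\in\mathbb Z_p$.

Replace $n$ by $n+p^s$, where $s\ge1$. The first product is unchanged modulo $p^s$. Each $\Pi(dpj)$ gains as new factors $d$ complete systems of units modulo $p^s$. So, modulo $p^s$, the second product is multiplied by $\Pi(p^s)^{\sum d\gamma_d}=1$. Hence $\rho(n+p^s)\equiv\rho(n)\pmod{p^s}$ for all $n$ and $s$, as required. ∎

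**Lemma 4.** *If $1\le L\le M$, then $\mathbf B(n)\bigl(H_{Ln}-H_{Ln'}/p\bigr)\in\mathbb Z_p$.*

*Proof.* The difference $H_{Ln}-H_{Ln'}/p$ is the sum of $1/t$ over those $1\le t\le Ln$ for which $p\nmid t$ or $t>Lpn'$. Take such a $t$. For $1\le\ell\le v_p(t)$ we have
$$
L\Bigl\lfloor\frac n{p^\ell}\Bigr\rfloor\le\frac{Lpn'}{p^\ell}<\frac t{p^\ell}\le\frac{Ln}{p^\ell}.
$$
Since $t/p^\ell$ is an integer, the two ends differ by at least $1$. Thus $\{n/p^\ell\}\ge1/L\ge1/M$, and so $\Delta(n/p^\ell)\ge1$. Summing over $\ell$ gives $v_p(\mathbf B(n))\ge v_p(t)$. ∎

By Lemmas 3 and 4 and Theorem C, the coefficients of $Q[\mathbf B,H_{Ln}]$ lie in $\mathbb Z_p$ for every $p$. They are rational, so they are integers. Finally, (4) gives
$$
Q[\mathbf B,\mathbf H]=\prod_{d=1}^MQ[\mathbf B,H_{dn}]^{d\gamma_d}\in1+z\mathbb Z[[z]].
$$
This proves Theorem A. ∎

## 4. Proof of Theorem B

By (5), the sequence $B$ of Theorem B is the sequence $\mathbf B$ obtained on replacing each $N_\nu$ by the list of all its divisors. So Lemma 3 applies to it.

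For $n\ge1$, the identity $\binom{in}{n}=i\binom{in-1}{n-1}$ gives
$$
U_N(n):=\frac{(Nn)!}{N!\,n!^N}=\prod_{i=1}^N\binom{in-1}{n-1}. \tag{7}
$$
Since $L\le M$, the number $B(n)/(N_1!\cdots N_k!)=\prod_\nu U_{N_\nu}(n)$ is an integer multiple of $U(n):=U_L(n)$. Fix $p$, and put
$$
\delta=v_p(D),\qquad m=\lfloor L/p\rfloor,\qquad \varepsilon(n)=U(n)\Bigl(h(n)-\frac{h(n')}p\Bigr).
$$
By Theorem C, applied to $h/(D\,N_1!\cdots N_k!)$, it suffices to prove
$$
v_p(\varepsilon(n))\ge\delta\qquad(n\ge1). \tag{8}
$$

### 4.1. Two facts about harmonic numbers

Write
$$
H_n^*=H_n-\frac{H_{n'}}p=\sum_{t\le n,\ p\nmid t}\frac1t\in\mathbb Z_p .
$$
The rest of this subsection is needed only when $\delta>0$. In particular, it is not needed for [KR, Theorems 1 and 2].

For odd $p$ and $0<b<p$,
$$
\frac1{ip+b}+\frac1{ip+p-b}=\frac{(2i+1)p}{b(p-b)+i(i+1)p^2}\equiv(2i+1)\Bigl(\frac1b+\frac1{p-b}\Bigr)\pmod{p^3}.
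$$
Summing over $0<b<p/2$ and $0\le i<j$ gives
$$
H^*_{pj}\equiv j^2H_{p-1}\pmod{p^3}. \tag{9}
$$

**Lemma 5.** *If $\delta>0$, then $p$ is odd, $\delta\le m-1$, and $\delta\le v_p\bigl((L^2-c)H_{p-1}\bigr)$.*

*Proof.* Since $H_n^*\in\mathbb Z_p$, we have the standard equivalence (see [Bo])
$$
H_n\in\mathbb Z_p\iff H_{n'}\in p\mathbb Z_p. \tag{10}
$$
The hypothesis gives $m\ge1$ and $H_L\equiv c\pmod p$. Hence $H_m\in p\mathbb Z_p$.

*The case $p=2$.* Iterating (10) gives $H_1\in2\mathbb Z_2$, which is false.

*The case $p=3$.* Of $H_1$ and $H_2$, only $H_2$ is divisible by $3$. Starting from $2$ and appending digits as (10) prescribes, we obtain:

| $n$ | 6 | 7 | 8 | 21 | 22 | 23 | 66 | 67 | 68 |
|---|---|---|---|---|---|---|---|---|---|
| $H_n \bmod 9$ | 2 | 6 | 5 | 5 | 3 | 5 | 7 | 5 | 7 |

The entries follow by hand from (9), which reads $H_{3j}\equiv H_j/3+3j^2/2\pmod{27}$. On the way one finds $H_7=363/140$ and $H_{22}\equiv3\pmod{27}$.

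Only the entries for $7$ and $22$ are divisible by $3$. So the table contains every $n\ge3$ with $H_n\in\mathbb Z_3$, and in particular it contains $L$. No entry is $0$ or $1$, so $\delta=1$. Both inequalities follow, since $m\ge2$ and $v_3(H_2)=1$.

*The case $p\ge5$.* Wolstenholme's theorem gives $v_p\bigl((L^2-c)H_{p-1}\bigr)\ge2+\xi_p\ge\delta$. If $m\ge4$, then $\delta\le3\le m-1$.

Since $H_1=1$, $H_2=3/2$ and $H_3=11/6$, the only other possibility is $m=3$ and $p=11$. It suffices to show that then $\xi_p=0$. First, $H_{10}=11^2\cdot61/2520$ has valuation $2$. Second, $11\mid L^2-c$ would force $(L,c)=(33,0)$, $(34,1)$ or $(43,1)$. In these cases $H_L-c$ is congruent modulo $11$ to $1/6$, $1/6$ and $-5/6$ respectively, contrary to $\delta>0$. ∎

### 4.2. Proof of (8)

We use induction on $n$.

*The case $n=1$.* Here $\varepsilon(1)=H_L-c$. If $p\le L$, then (8) holds by the definition of $D$. If $p>L$, then $\varepsilon(1)\in\mathbb Z_p$ and $\delta=0$.

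*The case $n=pj$.* Here $\varepsilon(n)=U(n)\bigl(H^*_{Lpj}-cH^*_{pj}\bigr)\in\mathbb Z_p$, which suffices if $\delta\le0$. If $\delta>0$, then $p$ is odd, and (9) gives
$$
\varepsilon(pj)\equiv U(pj)\,j^2(L^2-c)H_{p-1}\pmod{p^3}. \tag{11}
$$
Now (8) follows from Lemma 5 and $\delta\le3$.

*The case $n\ge2$, $p\nmid n$.* Let $T=\{L(n-1)+1,\dots,Ln\}$, and put
$$
R=\frac{U(n)}{U(n-1)}=n^{-L}\prod_{t\in T}t\in\mathbb Z_p .
$$
Since $(n-1)'=n'$, we have
$$
\varepsilon(n)=R\,\varepsilon(n-1)+U(n-1)\Bigl(\sum_{t\in T}\frac Rt-c\,\frac Rn\Bigr).
$$
The first term has valuation at least $\delta$ by induction. The set $T$ contains at least $m$ multiples of $p$. So $R/n$ and every $R/t$ have valuation at least $\max\{m-1,0\}$, which is at least $\delta$ by Lemma 5.

This proves (8), and with it Theorem B. ∎

## 5. Sharpness

**Corollary.** *In Theorem B take $k=1$ and $L=N_1=N\ge2$. Let $V$ be the largest integer with $Q[B,h]^{1/V}\in\mathbb Z[[z]]$. Then $v_p(V)=v_p(D\,N!)$ for every prime $p$, except possibly when $p\le N$, $\xi_p=1$ and $v_p(H_N-c)\ge4$.*

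*Proof.* Here $e(n)=N!\,\varepsilon(n)$ for $n\ge1$, so Theorem C gives the exact formula
$$
v_p(V)=v_p(N!)+\min_{n\ge1}v_p(\varepsilon(n)).
$$
By (8), it suffices to find one $n$ with $v_p(\varepsilon(n))=\delta$.

If $p>N$, take $n=\lceil p/N\rceil$. Then $n<p\le Nn<2p$, so $v_p(U(n))=1$ and $v_p(h(n))=-1$. Hence $v_p(\varepsilon(n))=0=\delta$.

If $p\le N$ and $v_p(H_N-c)\le2+\xi_p$, take $n=1$.

In the remaining case, $\xi_p=0$ and $\delta=2$. By Lemma 5 and the definition of $\xi_p$, the prime $p$ is odd and $v_p\bigl((N^2-c)H_{p-1}\bigr)=2$. By (7), $U(p)$ is prime to $p$. So (11) gives $v_p(\varepsilon(p))=2$. ∎

For $c=1$, the numbers $V$ form the Dwork–Kontsevich sequence. The corollary therefore recovers its determination in [KR], which is conditional on the conjecture that $v_p(H_N-1)\le3$ for all $p$ and all $N\ge2$.

**Remark.** For $c=0$ and $N=7$ we have $H_7=3\cdot11^2/140$, so $D=3/140$ and $V=108$. Theorem 3 of [KR] treats $N=7$ as an exception and gives a $36$th root. That theorem is correct. However, the accompanying remark that its exponent of $3$ cannot be increased is not, and the value $36$ recorded for $N=7$ in OEIS A131657 should be $108$.
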